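\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\e}{\epsilon}
\newcommand{\bd}{\bar\delta}
\newcommand{\bl}{\bar\lambda}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\ord}{ord}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title[Weingarten Willmore surfaces]{Classification of Weingarten Willmore Surfaces in Three-Dimensional Space Forms}
\author{Claude}
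\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

We prove the following rigidity theorem.

\begin{theorem}\label{thm:closed}
Let $S$ be a closed Willmore surface of genus $g>1$ in $\R^3$, $\Sph^3$ or $\HH^3$. If $S$ is a Weingarten surface, then the ambient space is $\Sph^3$ and $S$ is minimal.
\end{theorem}

The terms have their classical meaning. Let $N^3(c)$ be the simply connected space form of curvature $c\in\{0,1,-1\}$. Surfaces in $N^3(c)$ are smooth, connected, oriented and immersed. We write $k_1,k_2$ for the principal curvatures, and
\[
H=\frac{k_1+k_2}{2},\qquad f=\frac{(k_1-k_2)^2}{4},\qquad K=H^2+c-f,
\]
so that $K$ is the Gauss curvature. A surface is \emph{Willmore} if it is critical for $\int (H^2+c)\,dA$, which means \cite{Weiner} that
\begin{equation}\label{willmore}
\Delta H+2Hf=0 .
\end{equation}
It is \emph{Weingarten} if its principal curvatures are functionally dependent, that is, if $dH\wedge dK\equiv 0$.

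Theorem~\ref{thm:closed} comes from a complete local classification, which is the main result of the paper.

\begin{theorem}\label{thm:main}
A Willmore surface $S$ in $N^3(c)$ is Weingarten if and only if at least one of the following holds.
\begin{enumerate}
\item[(a)] $S$ is minimal.
\item[(b)] $S$ is everywhere tangent to a non-zero Killing field of $N^3(c)$.
\item[(c)] A non-empty open subset of $S$ is part of an elastic cone.
\item[(d)] $c=-1$ and a non-empty open subset of $S$ is congruent to a Riccati surface.
\end{enumerate}
\end{theorem}

\begin{remarks}
(i) Nothing is assumed about the relation between $k_1$ and $k_2$. It need not be linear, algebraic or elliptic, and $S$ need not be complete.

(ii) Willmore surfaces are real analytic, since \eqref{willmore} is an analytic elliptic equation for a graph \cite{Morrey}. Hence the open subset in (c) or (d) determines $S$ by continuation.

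(iii) Lawson's minimal surfaces \cite{Lawson} show that every genus occurs in Theorem~\ref{thm:closed}. Neither hypothesis can be dropped. The stereographic images of Lawson's surfaces are closed Willmore surfaces in $\R^3$, and the constant mean curvature surfaces of Kapouleas \cite{Kapouleas} are closed Weingarten surfaces of higher genus in $\R^3$.
\end{remarks}

The two exceptional families are explicit.

\begin{Def}\label{def}
Let $\Sigma\subset N^3(c)$ be a totally umbilic surface with Gauss curvature $I$. Let $\gamma$ be a free elastic curve in $\Sigma$, that is, a unit speed curve whose geodesic curvature satisfies $\kappa''+\frac12\kappa^3+I\kappa=0$. The surface swept out by the geodesics normal to $\Sigma$ along $\gamma$ is an \emph{elastic cone}.

Let $a_0,a_1,a_2\in\R$, and let $F(\zeta)$ be a non-constant holomorphic function on a disk with $\Re F>0$ and
\begin{equation}\label{riccati}
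F'=a_0+ia_1F+a_2F^2 .
\end{equation}
The surface in the upper half-space model of $\HH^3$ given by
\begin{equation}\label{weier}
(x_1,x_2,x_3)=\Big(\Re\int \sinh\zeta\,dF,\ \ \Re\int i\cosh\zeta\,dF,\ \ \Re F\Big)
\end{equation}
is a \emph{Riccati surface}.
\end{Def}

Surfaces of constant Gauss curvature are Weingarten, and for them the list becomes shorter. Recall that a \emph{Hopf cylinder} is the preimage of a curve under a Hopf fibration of $\Sph^3$.

\begin{cor}\label{cor:const}
A Willmore surface of constant Gauss curvature in $N^3(c)$ is totally umbilic, or contains an open part of an elastic cone, or contains an open part of a Hopf cylinder in $\Sph^3$. In particular, every flat Willmore torus in $\Sph^3$ is one of the Hopf tori of Pinkall \cite{Pinkall}, up to coverings.
\end{cor}

\subsection{Context and earlier work.}
Willmore surfaces are abundant, and it is an old theme to ask which of them belong to a second classical class of surfaces. The model is Thomsen's theorem \cite{Thomsen}, by which an isothermic Willmore surface is locally M\"obius equivalent to a minimal surface in a space form. For the Weingarten class the question is natural because the best known Willmore surfaces lie in it. These are the minimal surfaces, the tori of revolution of Langer--Singer \cite{LS}, the Hopf tori of Pinkall \cite{Pinkall}, and the equivariant tori of Ferus--Pedit \cite{FP}. The Weingarten condition by itself forces symmetry for closed analytic surfaces of genus zero in $\R^3$, by a theorem of Voss \cite{Voss}, but it does not do so locally.

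To our knowledge, only particular relations have been treated before. The closest result is that of Y.~Wu \cite{Wu}, who classified the complete flat Willmore surfaces and the Willmore cones in $\R^3$. This concerns the relation $k_1k_2=0$, as does Lemma~\ref{lem:cone} below. Minimal surfaces of constant curvature in space forms were classified by Bryant \cite{Bryant85}. Ma--Wang \cite{MW} treated Willmore surfaces for which the M\"obius metric, rather than the induced metric, has constant curvature. For the analogous variational problem of Lie sphere geometry, Cho--Hara--Polly--Tada \cite{CHPT} proved rotational symmetry under certain linear Weingarten relations. Theorem~\ref{thm:main} differs from these results in that the relation itself is one of the unknowns.

\subsection{Method.}
On a Weingarten Willmore surface with non-constant $H$, both $K$ and $\Delta H$ are locally functions of $H$. The main step is to show that $|\nabla H|$ is also a function of $H$, unless $k_1k_2\equiv0$. Wolf--Wu \cite{WW} obtain a conclusion of this type for the curvature of a minimal surface, by eliminating the Laplacian between the Simons identity and the Jacobi equation. Here a direct elimination is not enough, since the angle between $\nabla H$ and the principal directions enters the equations.

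We show instead that along a level curve of $H$ the invariants of the surface trace out an algebraic curve. If $|\nabla H|^2$ is not constant on this curve, it has a pole. The Puiseux expansion at the pole forces $f$ to be an explicit entire function of $H$. We then examine the equations at the complex zeros of this function, and find that only $f=H^2$ survives.

\subsection{Organization.}
Section~\ref{sec:structure} writes the Gauss and Codazzi equations in a frame adapted to $H$. Section~\ref{sec:quartic} derives an algebraic equation from Bryant's quartic differential. In section~\ref{sec:gradient} we carry out the main step, and in section~\ref{sec:proof} we prove the results stated above. Section~\ref{sec:example} gives an example showing that case (d) is needed.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Gauss and Codazzi equations}\label{sec:structure}

In sections \ref{sec:structure}--\ref{sec:gradient}, $S$ is a Weingarten Willmore surface on which $H$ is not constant. Then $S$ is not totally umbilic. By analyticity we may fix a point where $dH\ne0$ and $f>0$, and we work with germs at this point. There $f=f(H)$ is an analytic function of $H$. A prime denotes $d/dH$, and we put
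\[
\Phi=-2Hf,\qquad J=H^2+c,\qquad L=f'/f .
\]
Thus $\Delta H=\Phi$ and $K=J-f$.

Let $z$ be a conformal coordinate. Write the fundamental forms as $\mathrm{I}=e^{\rho}|dz|^2$ and $\mathrm{II}=H\,\mathrm{I}+\Re(\phi\,dz^2)$. Then $|\phi|^2=e^{2\rho}f$, and the Codazzi and Gauss equations are
\begin{equation}\label{GC}
\phi_{\bar z}=e^\rho H_z,\qquad \rho_{z\bar z}=-\tfrac12Ke^{\rho}.
\end{equation}
Define a positive function $\e=|\nabla H|^{-2}$ and a complex function $Q$ by
\begin{equation}\label{forms}
e^\rho=4\e H_zH_{\bar z},\qquad \phi=4\e QH_z^2 ;\qquad\text{then}\quad Q\bar Q=f.
\end{equation}
We also put
\[
\delta=\frac{1}{H_z}\frac{\partial}{\partial z},\qquad \tau=\delta-\bd,\qquad w=\Phi\e,\qquad \lambda=\delta\log\e+2w .
\]
Both $\delta$ and $\bd$ act as $d/dH$ on functions of $H$. The vector field $i\tau$ is real, nowhere zero and tangent to the level curves of $H$, and $\tau\e=(\lambda-\bl)\e$. Every equation below will be used together with its complex conjugate.

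\begin{pro}\label{pro:structure}
We have
\begin{align}
[\delta,\bd]&=w\tau,\label{comm}\\
\bd Q&=1-\bl Q,\label{codazzi}\\
\bd\lambda&=-2K\e-w(2\lambda-\bl).\label{gauss}
\end{align}
\end{pro}

\begin{proof}
The equation $\Delta H=\Phi$ reads $H_{z\bar z}=wH_zH_{\bar z}$, or $\bd\log H_z=w$. For any function $\psi$ we have $\psi_z=H_z\,\delta\psi$, and so
\[
\psi_{z\bar z}=H_zH_{\bar z}(\bd+w)\delta\psi=H_zH_{\bar z}(\delta+w)\bd\psi .
\]
This gives \eqref{comm}. Dividing the first equation of \eqref{GC} by $\phi H_{\bar z}$ gives $\bd\log(\e Q)+2w=1/Q$, which is \eqref{codazzi}. Since $\rho=\log 4\e+\log H_z+\log H_{\bar z}$, the second equation of \eqref{GC} becomes
\[
-2K\e=(\bd+w)(\lambda-2w)+(\delta+w)w+(\bd+w)w=\bd\lambda+w\lambda+\tau w .
\]
As $\tau w=w(\lambda-\bl)$, this is \eqref{gauss}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An equation for a Weingarten Willmore surface}\label{sec:quartic}

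In this section we compute the integrability conditions of Proposition~\ref{pro:structure}. Put
\[
P=\frac1Q,\qquad u=\frac{1}{f\e},\qquad n=-fL',\qquad G=2J-4f+2Hf',
\]
so that $P\bar P=1/f$ and $uw=-2H$. Define $W$ by
\begin{equation}\label{defW}
\lambda=\bar P-L+w+\e Q(W+J).
\end{equation}
From \eqref{codazzi} and $Q\bar Q=f$ we have $\delta\log Q=L-\bar P+\lambda$. Hence
\begin{equation}\label{first}
\begin{gathered}
\delta P=-wP-\e(W+J),\qquad \delta u=-2H-\bar P(u+W+J),\\
\bd\log(\e Q)=P-2w .
\end{gathered}
\end{equation}
The form $W\phi^2dz^4$ is a constant multiple of Bryant's quartic differential \cite{Bryant84}, and \eqref{holo} below says that it is holomorphic. We give a direct proof.

\begin{pro}\label{pro:W}
We have
\begin{align}
\bd W&=-2PW,\label{holo}\\
W+\bar W&=G+nu.\label{trace}
\end{align}
\end{pro}

\begin{proof}
Write $Z=\e(W+J)$. We have $\bd P=P(\bl-P)$ and $\bd w=w(L+\bl-2w)-2f\e$. By \eqref{gauss} and \eqref{first},
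\begin{align*}
\delta\bd P&=-(\bl-2P)(wP+Z)-2K\e P-wP(2\bl-\lambda),\\
\bd\delta P&=-P\,\bd w-w\,\bd P-(\bl-2w)Z-\e(\bd W+2H).
\end{align*}
Substituting these in \eqref{comm}, we obtain
\[
0=\e(\bd W+2H)+(2P-w)Z-2J\e P+wP(\lambda+L-w).
\]
By \eqref{defW} the last term equals $w/f+wZ=-2H\e+wZ$. This proves \eqref{holo}.

Now apply $\bd$ to \eqref{defW}. Using \eqref{first}, \eqref{holo} and $2H\e Q=-w\bar P$, we find
\[
\bd\lambda=-w(2\lambda-\bl)-wL-L'-2f\e-\e(W+\bar W).
\]
Comparison with \eqref{gauss} gives \eqref{trace}.
\end{proof}

Applying $\delta$ to \eqref{trace} yields
\begin{equation}\label{dW}
\delta W=B+\bar PC,
\end{equation}
where
\[
\beta=G'-2Hn,\qquad B=\beta+n'u,\qquad C=2\bar W-n(u+W+J).
\]
Put $R=\frac12(W-\bar W)$. Then $R$ is imaginary, $W=R+\frac12(G+nu)$, and $\bar W=-R+\frac12(G+nu)$.

\begin{pro}\label{pro:constraint}
Let $M=n'(\bar W+J-u)-2\beta$. There is a polynomial $\Pi$, whose coefficients are functions of $H$, such that
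\begin{equation}\label{constraint}
(n+4)R^2+fu\,(PM+\bar P\bar M)+\Pi(u)=0 .
\end{equation}
If $f$ is constant, then
\begin{equation}\label{constf}
2\e\,(W^2+\bar W^2+JG)=8H(P+\bar P)+4+4G/f+4Hw .
\end{equation}
\end{pro}

\begin{proof}
Apply \eqref{comm} to $W$, use \eqref{first}, \eqref{holo} and \eqref{dW}, and divide by $\e$. The result is
\begin{equation}\label{raw}
2W(W+J)+C(\bar W+J)=fu\,(2PB+\bd B+\bar P\,\bd C)+2uC+\Phi B .
\end{equation}
The same equations give
\[
\bd B=-n'P(u+\bar W+J)+\ell_1,\qquad \bd C=2B-n'(u+W+J)+P\ell_2,
\]
where $\ell_1,\ell_2$ are affine in $u$ and $R$, with coefficients that are real functions of $H$. The coefficient of $R$ in $C$ is $-(n+2)$. Therefore \eqref{raw} has the form
\[
(n+4)R^2+fu\,(PM+\bar P\bar M)+\Pi(u)+\Pi_1(u)R=0
\]
with $\Pi$ and $\Pi_1$ real. Its real part is \eqref{constraint}.

If $f$ is constant, then $n=0$, $B=4H$, $C=2\bar W$ and $\bd C=8H+4PW$. In that case \eqref{raw} is \eqref{constf}.
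\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The gradient of the mean curvature}\label{sec:gradient}

This section is devoted to the main step.

\begin{theorem}\label{thm:transnormal}
Either $f\equiv H^2$, or $|\nabla H|$ is a function of $H$.
\end{theorem}

We work in the field of fractions of the ring of complex-valued analytic germs at the base point. Let $\kk$ be the kernel of $\tau$ in this field. It is the field of meromorphic germs in the variable $H$. An element algebraic over $\kk$ lies in $\kk$, as one sees by applying $\tau$ to its minimal polynomial.

\emph{For the rest of the section we assume that $f\not\equiv H^2$ and $\e\notin\kk$}, and we seek a contradiction. By section~\ref{sec:quartic}, the field
\[
\cF=\kk(u,P,W)
\]
contains $\e$, $Q$ and $\lambda$, and is stable under $\delta$, $\bd$ and conjugation.

\begin{lem}\label{lem:curve}
The field $\cF$ is a finite extension of $\kk(\e)$.
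\end{lem}

\begin{proof}
Suppose not. As $\e$ is transcendental over $\kk$, the transcendence degree of $\cF$ over $\kk$ is then at least two.

We first claim that $u$ and $P$ are algebraically independent over $\kk$. Otherwise let $\Psi(u,P)=0$ be a non-trivial relation of least degree. Then $W$ is transcendental over $\kk(u,P)$. By \eqref{first}, the coefficients of $W$ in $\delta\Psi=0$ and $\bd\Psi=0$ give
\[
u\Psi_u+P\Psi_P=0,\qquad u\Psi_u-P\Psi_P=0 .
\]
So $\Psi_u=\Psi_P=0$, against the choice of $\Psi$. This proves the claim.

Below, $v$ is a discrete valuation of $\cF$, trivial on $\kk(u)$, at which $P$ has a pole. We write $\psi=O(\chi)$ for $v(\psi)\ge v(\chi)$.

\smallskip
\emph{Case 1: $n$ is not constant.} By \eqref{constraint}, $\cF$ is a function field in one variable over $\kk(u)$. Suppose that $R$ has a pole at such a $v$. Since $M=-n'R+O(1)$, equation \eqref{constraint} gives $v(R)=v(P)$ and
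\begin{equation}\label{lead}
AM=-(n+4)R^2+O(1),\qquad\text{where } A=fuP=\frac1{\e Q}.
\end{equation}
From \eqref{first}, \eqref{holo} and \eqref{dW} we get $\bd A=-PA+O(P)$ and
\begin{gather*}
\bd u=PR+O(P),\qquad \bd W=-2PR+O(P),\qquad \bd\bar W=(n+2)PR+O(P).
\end{gather*}
Hence $\bd R=-\frac12(n+4)PR+O(P)$ and $\bd M=-(n+1)PM+O(P)$. The $\bd$-derivatives of $fu\bar P\bar M$ and of $\Pi(u)$ are $O(P^2)$. So applying $P^{-1}\bd$ to \eqref{constraint} gives
\[
(n+4)^2R^2+(n+2)AM=O(P).
\]
With \eqref{lead} this says $2(n+4)R^2=O(P)$, which is false.

Thus $R$ is finite at the poles of $P$. By conjugation it is finite at the zeros of $P$, and by \eqref{constraint} it is finite at all other places. Hence $R$ is algebraic over $\kk(u)$, and $P$ is transcendental over $\kk(u,R)$. Now \eqref{constraint} forces $M=0$. However,
\[
\bd(M/n')=B+4H-(2\beta/n')'+P\,(\bar C+u+\bar W+J).
\]
The part that is free of $P$ lies in $n'u+\kk$, so it is not zero. This is a contradiction.

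\smallskip
\emph{Case 2: $n$ is constant.} With $\mu=\sqrt f$ we have $n=2(\mu'^2-\mu\mu'')$. So $\mu''/\mu$ is constant, and $f$ is entire. So is
\[
\beta=(4-2n)H-2f'+2Hf'' .
\]
We claim that $\beta f$ is not constant. If $\beta=0$, then $f'(0)=0$, and $\beta'=4-2n+2Hf'''=0$ gives $n=2$ and $f'''=0$. Then $f=\alpha H^2+\alpha_1$, and $n=2$ forces $f=H^2$, which is excluded. If $\beta f$ is a non-zero constant, then $\mu$ has no zeros, so $f=\alpha e^{lH}$ and $n=0$. But then $\beta f=4Hf+(2l^2H-2l)f^2$ is not constant. This proves the claim.

Equation \eqref{constraint} now reads
\[
(n+4)R^2-2\beta f\,u(P+\bar P)+\Pi(u)=0 .
\]
Since $u$ and $P$ are independent, $n\ne-4$. So $\cF$ is a function field in one variable over $\kk(u)$, and $2v(R)=v(P)$ at a pole $v$ of $P$. There $\delta u$, $\delta R$ and $\delta\bar P$ are $O(1)$, and $\delta(uP)=O(R)$. Applying $\delta$ to the last equation gives $(\beta f)'P=O(R)$. Hence $(\beta f)'=0$, a contradiction.
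\end{proof}

By Puiseux's theorem we may now embed $\cF$ in $\kk_1((t))$, where $t^m=\e$ and $\kk_1$ is a finite extension of $\kk$. We write the expansion of $\psi\in\cF$ as $\sum\psi_j\e^j$ with $j\in\frac1m\mathbb Z$, and let $\ord\psi$ be the least exponent. A derivation of $\cF$ is determined by its restriction to $\kk(\e)$, so
\begin{equation}\label{puiseux}
\delta=\partial_H+(\lambda-2w)\,\e\partial_\e,\qquad \bd=\partial_H+(\bl-2w)\,\e\partial_\e .
\end{equation}
The coefficients $\bar Q_j,\bl_j$ of $\bar Q,\bl$ need not be conjugate to $Q_j,\lambda_j$. The equations remain symmetric under the exchange of barred and unbarred symbols.

\begin{lem}\label{lem:entire}
The series $Q,\bar Q,\lambda,\bl$ contain no negative powers of $\e$, and all their coefficients are entire functions of $H$. Moreover $\lambda_0$ and $\bl_0$ are constants, and
\begin{equation}\label{Qzero}
Q_0'=1-\bl_0Q_0,\qquad \bar Q_0'=1-\lambda_0\bar Q_0,\qquad f=Q_0\bar Q_0 .
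\end{equation}
\end{lem}

\begin{proof}
First, $W$ and $\bar W$ are not zero. If one vanished, both would, and \eqref{trace} would give $n=G=0$ because $u\notin\kk$. But $n=0$ means $f=\alpha e^{lH}$, and then $G=2J+(2lH-4)f\ne0$.

Since $Q\bar Q=f$, we may assume by symmetry that $r=\ord Q\ge0$. For $\psi\ne0$, equation \eqref{puiseux} gives
\[
\bd\log\psi=\bl\,(\ord\psi+o(1))+O(1),
\]
where $O(1)$ and $o(1)$ denote series of non-negative and of positive order. Taking $\psi=\e Q$, we get from \eqref{first}
\begin{equation}\label{Plam}
P=\bl\,(1+r+o(1))+O(1).
\end{equation}
Suppose $r>0$. Taking $\psi=W$ and using \eqref{holo} and \eqref{Plam}, we find $\ord W=-2(1+r)$. On the other hand, \eqref{defW} and \eqref{Plam} show that
\[
\e(\bar W+J)=\bar P(\bl-P+L-w)=O(1).
\]
So $\ord \bar W\ge-1$, and $\ord W\ge-1$ by \eqref{trace}. This is a contradiction.

Hence $\ord Q=\ord\bar Q=0$. By \eqref{Plam} and symmetry, $\bl$ and $\lambda$ are $O(1)$. The terms of order zero in \eqref{gauss} and \eqref{codazzi} give $\lambda_0'=\bl_0'=0$ and \eqref{Qzero}. In particular $f$, $K$ and $\Phi$ are entire. For $j>0$, the terms of order $j$ express
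\[
\lambda_j'+j\bl_0\lambda_j\qquad\text{and}\qquad Q_j'+(j+1)\bl_0Q_j+\bl_jQ_0
\]
as polynomials in $K$, $\Phi$ and coefficients of order less than $j$. By induction, all coefficients are entire.
\end{proof}

By \eqref{Qzero}, the function $Q_0$ has one of the forms
\begin{equation}\label{three}
\frac1{\bl_0},\qquad H-H_0\ \ (\text{if }\bl_0=0),\qquad \frac{1-e^{-\bl_0(H-H_0)}}{\bl_0},
\end{equation}
with $H_0\in\CC$, and similarly for $\bar Q_0$. At each of its zeros $Q_0'=1$. So the complex zeros of $f$ are simple or double. Our equations are now identities between series with entire coefficients, and we may examine them at these zeros.

\begin{lem}\label{lem:zeros}
Let $H_0\in\CC$ be a zero of $f$.
\begin{enumerate}
\item[(i)] If $H_0$ is simple, then $K\,(6K-\Phi')=0$ at $H_0$.
\item[(ii)] If $H_0$ is double, then $6H_0+(\lambda_0+\bl_0)(H_0^2+c)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
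Put $h=H-H_0$ and work in the ring $\CC\{h\}[[t]]$. Let $D=\bd$ in case (i) and $D=\frac12(\delta+\bd)$ in case (ii). Then $Dh=1$ and $[D,\tau]=-w\tau$. For $\psi$ in the ring we write
\[
\psi\sim\sum_{i\ge0}\psi^{[i]}h^i,\qquad \psi^{[i]}=\tfrac1{i!}(D^i\psi)\big|_{h=0}\in\CC[[t]].
\]
This expansion respects products, turns $D$ into $\partial_h$, and sends a function of $H$ to its Taylor series. Put $\eta=\e^{[0]}=t^m$.

Since $\tau h=0$, the derivation $\tau$ induces a derivation of $\CC[[t]]$ at $h=0$, which we denote by a dot. As $h$ divides $w$, the coefficient $(\tau\psi)^{[i]}$ is the dot derivative of $\psi^{[i]}$ for $i=0,1$. The same holds for $i=2$ if $\psi^{[0]}=0$. In equations between coefficients, $K$, $K'$ and $\Phi'$ stand for their values at $H_0$.

\smallskip
(i) We may assume $Q_0(H_0)=0\ne\bar Q_0(H_0)$. Then $\bar Q$ is a unit, so $h$ divides $Q$. By \eqref{codazzi}, $Q/h=1$ at $h=0$. So we can write $Q=he^q$ with $q\sim p_1h+p_2h^2+p_3h^3+\cdots$. Equation \eqref{codazzi} and its conjugate become
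\[
\bl=\frac{e^{-q}-1}{h}-\bd q,\qquad \lambda=\bd q+\tau q+\Big(\frac{he^q}{f}-L+\frac1h\Big).
\]
The term in parentheses is a power series in $h$ and $q$ with constant coefficients.

Give $p_i$ weight $i$, give $\eta$ weight $2$ and constants weight $0$, and let a dot add $1$ to the weight. We write $\equiv$ for equality up to a polynomial in $p_1,p_2,\eta$ of lower weight than the terms displayed. Then
\begin{gather*}
\bl\sim-2p_1+(\tfrac12p_1^2-3p_2)h+(p_1p_2-\tfrac16p_1^3-4p_3)h^2+\cdots,\\
\lambda^{[0]}\equiv p_1,\qquad \lambda^{[1]}\equiv2p_2+\dot p_1,\qquad \lambda^{[2]}\equiv 3p_3+\dot p_2 .
\end{gather*}
It follows that $\e^{[1]}=-2p_1\eta$ and $\dot\eta\equiv3p_1\eta$. At order $h^0$, equation \eqref{gauss} and its conjugate give
\[
2p_2+\dot p_1\equiv-2K\eta,\qquad \tfrac12p_1^2-3p_2-2\dot p_1\equiv-2K\eta .
\]
So $\dot p_1$, $p_2$ and $\dot p_2$ are polynomials in $p_1$ and $\eta$, with
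\begin{equation}\label{ode}
\dot p_1\equiv p_1^2+10K\eta,\qquad p_2\equiv-\tfrac12p_1^2-6K\eta,\qquad \dot p_2\equiv-p_1^3-28Kp_1\eta .
\end{equation}
At order $h^1$ the same two equations give
\begin{align*}
6p_3+2\dot p_2&\equiv(4K-4\Phi')p_1\eta,\\
-8p_3+2p_1p_2-\tfrac13p_1^3+p_1\dot p_1-3\dot p_2&\equiv(4K+5\Phi')p_1\eta .
\end{align*}
Add four times the first to three times the second. By \eqref{ode} the result is $22Kp_1\eta\equiv(28K-\Phi')p_1\eta$. In other words, there are constants $c_i$ with
\begin{equation}\label{conic}
\big((6K-\Phi')p_1+c_1\big)\,\eta=c_2p_1^2+c_3p_1+c_4 .
\end{equation}

Suppose $K(6K-\Phi')\ne0$. Since $\eta$ is not constant, the first equation of \eqref{ode} shows that $p_1$ is not constant, hence transcendental over $\CC$. By \eqref{conic}, $\eta=E(p_1)$ for a rational function $E$ that behaves like a non-zero multiple of $p^d$ at infinity, with $d\le1$. Computing $\dot\eta/\eta$ in two ways gives the identity of rational functions
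\[
\frac{E'(p)}{E(p)}\,\big(p^2+10KE(p)+c_5p+c_6\big)=3p+c_7 .
\]
Letting $p\to\infty$ we get $d=3$, a contradiction.

\smallskip
(ii) Put $l=\frac12(\lambda_0+\bl_0)$. By \eqref{Qzero}, $f=\mu^2$ with $\mu=h-\frac l2h^2+\cdots$. The element $h$ is prime, and $h^2$ divides $Q\bar Q$ but neither factor. So $h$ divides both factors. As before we can write $Q=\mu e^q$ and $\bar Q=\mu e^{-q}$ with $q\sim p_1h+p_2h^2+\cdots$. Put $X=\lambda-\bl$ and $\Lambda=\lambda+\bl$. By \eqref{codazzi},
\begin{align*}
X&=\frac{2\sinh q}{\mu}+2Dq\sim4p_1+(6p_2+lp_1)h+\cdots,\\
\Lambda&=\frac{2(\cosh q-\mu')}{\mu}+\tau q\\
&\sim2l+(c_1+p_1^2+\dot p_1)h+(c_2+2p_1p_2+\tfrac l2p_1^2+\dot p_2)h^2+\cdots,
\end{align*}
with new constants $c_1,c_2$. In particular $\e^{[1]}=l\eta$. Now $h^2$ divides $w$, so \eqref{gauss} and its conjugate give
\[
DX-\tfrac12\tau\Lambda=0,\qquad D\Lambda-\tfrac12\tau X=-4K\e\qquad\pmod{h^2}.
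\]
At order $h^0$ these say $X^{[1]}=0$, that is $p_2=-\frac l6p_1$, and $\dot p_1=p_1^2+4K\eta+c_1$. Hence
\[
\Lambda^{[2]}=c_2+\tfrac l6(p_1^2-\dot p_1)=c_2-\tfrac l6c_1-\tfrac23lK\eta .
\]
At order $h^1$ the second equation says $2\Lambda^{[2]}=-4(K'+lK)\eta$. Since $\eta$ is not constant, $3K'+2lK=0$. Finally $K=H_0^2+c$ and $K'=2H_0$ at a double zero of $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transnormal}]
Suppose first that $Q_0$ has the third form in \eqref{three}. It vanishes at $H_j=H_0+2\pi ij/\bl_0$ for all integers $j$. By Lemma~\ref{lem:zeros}(ii), $H_j$ is a simple zero of $f$ for large $j$. There $K=H_j^2+c\ne0$ and $\Phi'=-2H_j\bar Q_0(H_j)$. So Lemma~\ref{lem:zeros}(i) gives
\[
\lim_{j\to\infty}\frac{\bar Q_0(H_j)}{H_j}=-3 .
\]
If $\lambda_0=0$, this limit is $1$. Otherwise $\bar Q_0(H_j)=\alpha_1+\alpha_2\omega^j$ with constants $\alpha_1,\alpha_2,\omega$, and the modulus of the quotient tends to $0$ or to $\infty$. This contradiction, and the symmetric one, show that each of $Q_0$ and $\bar Q_0$ is constant or linear.

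If both are linear with the same zero $H_0$, then $\lambda_0=\bl_0=0$, and Lemma~\ref{lem:zeros}(ii) gives $H_0=0$. Then $f=H^2$, which is excluded.

If both are constant, we use \eqref{constf}. The term of order zero on its right side is a polynomial of degree two in $H$. Since $\bar W=G-W$, it follows that $\ord W=-\frac12$, and that $4W_{-1/2}^2$ is this polynomial. But by \eqref{holo} and \eqref{puiseux} the logarithmic derivative of $W_{-1/2}$ is constant. This is impossible.

By symmetry, we are left with the case where $Q_0=h=H-H_0$, $\bl_0=0$, and all zeros of $f$ are simple. Let $j>0$ be the least exponent for which one of $Q_j,\lambda_j,\bl_j$ is non-zero. Such an exponent exists. Otherwise \eqref{gauss} and its conjugate give $K+\lambda_0\Phi=2K-\lambda_0\Phi=0$, so $\lambda=\bl=0$ and $\tau\e=0$. Put
\[
x=\lambda_j,\qquad y=\bl_j,\qquad q=Q_j/Q_0=-\bar Q_j/\bar Q_0 .
\]
We saw in the proof of Lemma~\ref{lem:zeros}(i) that $Q/Q_0=1$ at a simple zero of $f$ where $Q_0$ vanishes, and likewise for $\bar Q$. So $q$ is entire and vanishes at the zeros of $f$. Let $\iota=1$ if $j=1$, and $\iota=0$ otherwise. The terms of order $j$ in \eqref{gauss} and \eqref{codazzi} are
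\begin{gather}
x'=-\iota\,(2K+2\lambda_0\Phi),\qquad y'+j\lambda_0y=-\iota\,(2K-\lambda_0\Phi),\label{lin1}\\
(hq)'=-hy,\qquad q'+(j\lambda_0+1/\bar Q_0)\,q=x.\label{lin2}
\end{gather}

\emph{Case 1: $\bar Q_0$ is linear.} Then $\lambda_0=0$. By \eqref{lin1}, $y$ is a polynomial and $x-y$ is constant. By \eqref{lin2}, $q$ is a polynomial and $2q'+Lq=x-y$. Comparing leading terms shows $\deg q\le1$. As $q$ has two zeros, $q=0$. Then $x=y=0$, against the choice of $j$.

\emph{Case 2: $\bar Q_0=1/\lambda_0$.} Then $K$ and $\lambda_0\Phi$ are quadratic polynomials with leading terms $H^2$ and $-2H^2$. So $K+\lambda_0\Phi\ne0$, and the terms of order one in \eqref{gauss} show that $j\le1$. By \eqref{lin1} and \eqref{lin2}, each of $x,y,q$ is the sum of a polynomial and a multiple of a non-constant exponential. We compare the polynomial parts in $(hq)'=-hy$.

If $j<1$, then $x$ is constant, and $q$ and $y$ have polynomial parts $x/((j+1)\lambda_0)$ and $0$. So $x=0$. Since $q(H_0)=0$, equation \eqref{lin2} gives $q=0$ and $y=0$, against the choice of $j$.

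If $j=1$, the polynomial parts of $x$, $q$ and $y$ have leading terms
\[
\frac{2H^3}{3},\qquad \frac{H^3}{3\lambda_0},\qquad -\frac{4H^2}{\lambda_0}.
\]
Then $(hq)'=-hy$ gives $\frac43=4$. This last contradiction proves the theorem.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

It remains to identify the surfaces allowed by Theorem~\ref{thm:transnormal}. We keep the notation of the previous sections.

\begin{lem}\label{lem:cone}
A surface with $k_2=0\ne k_1$ is Willmore if and only if it is locally part of an elastic cone.
\end{lem}

\begin{proof}
By the Codazzi and Gauss equations there are curvature line coordinates $(s,r)$ near $(0,0)$ with
\[
\mathrm I=a(s,r)^2ds^2+dr^2,\qquad k_1=\kappa(s)/a,\qquad a_{rr}+ca=0 .
\]
The function $I=a_r^2+ca^2$ does not depend on $r$. Equation \eqref{willmore} is $\Delta k_1+\frac12k_1^3=0$, that is,
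\begin{equation}\label{ruled}
3\kappa a_s^2-a\,(3\kappa_sa_s+\kappa a_{ss})+a^2\big(\kappa_{ss}+\tfrac12\kappa^3+I\kappa\big)=0 .
\end{equation}
Assume \eqref{ruled} and fix $s$. The functions $a,a_s,a_{ss}$ of $r$ solve the same linear equation of second order. If $a$ and $a_s$ were independent, then $a_{ss}$ would be a combination of them. By \eqref{ruled}, the non-constant function $a_s/a$ would then satisfy a quadratic equation with constant coefficients. Hence $a_s/a$ does not depend on $r$.

After changing the parameter $s$ we have $a=a(r)$ and $a(0)=1$. Then \eqref{ruled} reduces to $\kappa_{ss}+\frac12\kappa^3+I\kappa=0$. Near a totally umbilic surface $\Sigma$ of curvature $I=c+a_r(0)^2$, the metric of $N^3(c)$ is $dr^2+a(r)^2g_\Sigma$. So our surface has the fundamental forms of an elastic cone, and Bonnet's theorem applies. The converse also follows from \eqref{ruled}.
\end{proof}

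\begin{lem}\label{lem:iso}
Suppose $\e\in\kk$. Then either $Q\in\kk$ and $S$ is tangent to a non-zero Killing field, or $W=0$, $c=-1$ and $|\nabla H|^2=f\,(1-H^2)$.
\end{lem}

\begin{proof}
Now $u\in\kk$, so \eqref{first} gives $W=-u-J-(u'+2H)\bar Q$.

If $u'+2H=0$, then $W=-u-J$ is constant, and $W=0$ by \eqref{holo}. So $0<u=-H^2-c$, which is the second alternative.

Otherwise \eqref{trace} shows that $Q+\bar Q\in\kk$. As $Q\bar Q\in\kk$, the function $Q$ is algebraic over $\kk$, so $Q\in\kk$. Choose a positive function $\psi(H)$ with $\psi'=w\psi$. By \eqref{comm}, the real vector field $V=i\psi\tau$ commutes with $\delta$ and $\bd$. It annihilates $H$, $\e$ and $Q$, so by \eqref{forms} its flow preserves both fundamental forms. By Bonnet's theorem, $V$ is the restriction of a Killing field of $N^3(c)$. By analyticity this field is tangent to all of $S$.
\end{proof}

\begin{lem}\label{lem:riccati}
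In the second alternative of Lemma~\ref{lem:iso}, a neighborhood of the base point is congruent to a Riccati surface. Conversely, every Riccati surface is Willmore and Weingarten.
\end{lem}

\begin{proof}
We use the hyperboloid model, with position vector $x$, unit normal $\nu$ and trace-free shape operator $A^\circ$. Put $Y=\nu+Hx$; it is part of the conformal Gauss map of \cite{Bryant84}. We have
\[
dY=-A^\circ dx+x\,dH,\qquad \Delta x=2H\nu+2x,
\]
and $\Delta\nu=-2\nabla H-2(H^2+f)\nu-2Hx$. So \eqref{willmore} gives $\Delta Y=-2fY$.

Let $T$ be the tangent field with $A^\circ T=-\nabla H$. Then $|T|^2=|\nabla H|^2/f=1-H^2$. Hence $\xi=x+H\nu+T$ is a null vector. It is orthogonal to the independent vectors $Y,Y_z,Y_{\bar z}$, which therefore span the complexification of $\xi^\perp$. Since $Y$ and $\xi$ are real, $Y_z$ is not in their span, so $\xi,Y,Y_z$ also span $\xi^\perp$. The derivative $\xi_{\bar z}$ is orthogonal to these three vectors, because $Y_{z\bar z}$ is a multiple of $Y$. So $\xi_{\bar z}$ is a multiple of $\xi$, and $\xi$ represents a fixed ideal point.

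Place this point at infinity in the upper half-space model. The upward unit vector is then $H\nu+T$, so the vertical component of the normal is $\nu_3=H$. The hyperbolic and Euclidean principal curvatures are related by $k_i=x_3k_i^{E}+\nu_3$. Hence $S$ is minimal for the Euclidean metric. As $|\nu_3|<1$ and $d\nu_3\ne0$, the logarithm $\zeta$ of its Gauss map is a conformal coordinate. Up to a reflection, the Weierstrass representation is then \eqref{weier}, for some holomorphic $F$ with $F'\ne0$ and $\Re F>0$.

For any such $F$ the surface \eqref{weier} is Euclidean minimal. So it is Willmore in $\HH^3$, by conformal invariance \cite{Weiner}. Put $s=\Re\zeta$. The Euclidean metric is $\cosh^2s\,|F'|^2|d\zeta|^2$, and its curvature is $-|F'|^{-2}\cosh^{-4}s$. Therefore
\begin{equation}\label{Hf}
H=\pm\tanh s,\qquad f=\frac{(\Re F)^2}{|F'|^2\cosh^4s}.
\end{equation}
So the surface is Weingarten exactly when $|F'|/\Re F$ depends only on $s$. This says that $F$ carries $\partial/\partial(\Im\zeta)$ to a Killing field of the hyperbolic metric $|dF|/\Re F$ on the right half-plane. These Killing fields are the real combinations of $i$, $F$ and $iF^2$. The condition that $iF'$ be such a combination is \eqref{riccati}.
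\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $S$ be Weingarten. If $H$ is constant, then $Hf=0$ by \eqref{willmore}. So $S$ is minimal, or it is totally umbilic and satisfies (b). If $H$ is not constant, we apply Theorem~\ref{thm:transnormal}. When $f\equiv H^2$ we have $k_1k_2=0$, and Lemma~\ref{lem:cone} gives (c). Otherwise $\e\in\kk$, and Lemmas~\ref{lem:iso} and~\ref{lem:riccati} give (b) or (d).

Conversely, $H$ is constant in case (a). In case (b) the Killing field annihilates $H$ and $K$, and it cannot vanish on an open part of a surface. In case (c), $K$ is constant on an open set, and case (d) is covered by Lemma~\ref{lem:riccati}. By analyticity, $dH\wedge dK$ vanishes on all of $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
A closed surface of genus $g>1$ carries no non-zero Killing field, which excludes (b). In case (c) we have $k_1k_2\equiv0$ and $K\equiv c$, so $c=-1$ by the Gauss--Bonnet theorem. But a closed surface in $\HH^3$ has a point where $k_1k_2>0$. In case (d), $S$ would be a closed Euclidean minimal surface. So $S$ is minimal, and neither $\R^3$ nor $\HH^3$ contains a closed minimal surface.
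\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:const}]
Put $b=K-c$, so that $f=H^2-b$. Suppose $H$ is constant and $S$ is not totally umbilic. Then $H=0$, and $\phi$ is holomorphic with $|\phi|^2=-be^{2\rho}$. So $K=0$ and $c=1$, and $S$ is part of a Clifford torus, which is a Hopf cylinder.

Now let $H$ be non-constant. If $b=0$, Lemma~\ref{lem:cone} applies, so assume $b\ne0$. Then $\e\in\kk$ by Theorem~\ref{thm:transnormal}. Here $G=2J+4b$ and $n=2+4b/f$. In the second alternative of Lemma~\ref{lem:iso}, equation \eqref{trace} would give $G=nJ$, that is $f=J<0$. Hence $Q\in\kk$, and $\lambda=\bl\in\kk$.

Put $y=\Re Q-H$. From \eqref{codazzi} and $Q\bar Q=f$ we get $\lambda=y/f$. Then \eqref{codazzi}, the definition of $\lambda$, and \eqref{gauss} become
\begin{equation}\label{three-odes}
\begin{gathered}
fy'=-y(y+H),\qquad fu'=-(y+2H)u-4Hf,\\
y(y+3H)u=2f(K-Hy).
\end{gathered}
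\end{equation}
Suppose $y\not\equiv0$. Differentiating the third equation and using all three, we find
\[
3u\big((y+2H)^2+b\big)=-2f\big(3H(y+2H)+b\big).
\]
Eliminating $u$, and putting $\theta=1/y$, gives
\begin{equation}\label{elim}
3K\big((1+2H\theta)^2+b\theta^2\big)+3H^2(1+2H\theta)+b=0 .
\end{equation}
The first equation of \eqref{three-odes} is $f\theta'=1+H\theta$. So $\theta=-H/b+\alpha\sqrt f$ for a constant $\alpha$. By continuation, \eqref{elim} holds for all complex $H$ and both signs of the root. At $H^2=b$ it gives $K=b/3$. As $H\to\infty$, it shows that both numbers $-1/b\pm\alpha$ lie in $\{0,-3/(2b)\}$. This is impossible, since their sum is $-2/b$.

Hence $y=\lambda=0$ and $K=0$. Also $(\Im Q)^2=f-H^2=c$, so $c=1$. The Killing field $V$ of Lemma~\ref{lem:iso} has constant length, because $(\log\psi^2\e)'=\lambda=0$. So there are coordinates with
\[
\mathrm I=ds^2+dr^2,\qquad \mathrm{II}=2H(s)\,ds^2\pm2\,ds\,dr .
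\]
These are the fundamental forms of a Hopf cylinder \cite{Pinkall}.

Finally, totally umbilic surfaces and elastic cones in $\Sph^3$ have $K\ge1$. So a flat Willmore torus is tangent to a Hopf field on an open set, hence everywhere, and it covers a Hopf torus.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An example without continuous symmetry in $\HH^3$}\label{sec:example}

We finish by showing that case (d) of Theorem~\ref{thm:main} is not contained in the other three.

Take $F=\tanh(\zeta/2)$ on the half-plane $s=\Re\zeta>0$, so that $F'=\frac12(1-F^2)$. The integrals in \eqref{weier} are elementary:
\[
(x_1,x_2,x_3)=\Re\Big(2\log\cosh\tfrac\zeta2,\ \ i\big(\zeta-\tanh\tfrac\zeta2\big),\ \ \tanh\tfrac\zeta2\Big).
\]
Here $\Re F=|F'|\sinh s$. By \eqref{Hf} we have $f=H^2(1-H^2)$. So this Willmore surface satisfies the Weingarten relation
\[
k_1k_2=\Big(\frac{k_1+k_2}{2}\Big)^4 .
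\]
Since $H$ never vanishes, it is neither minimal nor an elastic cone.

Its Euclidean Hopf differential is a constant multiple of $F'd\zeta^2$, and principal directions are conformally invariant. So the angle between $\nabla H$ and a principal direction is $-\frac12\arg F'$, up to a constant. This angle varies along every level curve of $H$. The flow of a tangent Killing field would preserve both $H$ and the angle, so there is no such field.

Composing $F$ with a M\"obius automorphism of the right half-plane changes neither the induced hyperbolic metric nor $H$. Thus Riccati surfaces belong to the class of Bonnet surfaces, for which we refer to Bobenko--Eitner \cite{BE}. In particular, the example above is isometric, with the same principal curvatures, to a continuous family of Willmore surfaces.

\end{document}
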